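\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\def\btau{\boldsymbol{\tau}}
\def\nnu{\boldsymbol{\nu}}
\def\bw{\mathbf{w}}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}^1}
\def\Si{\Sigma}
\def\St{\Sigma_t}
\def\intst{\int_{\St}}

\begin{document}

\title{A direct curvature bound for forced curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dittberner proved that the area preserving curve shortening flow takes a closed, embedded plane curve, none of whose arcs has total curvature less than $-\pi$, smoothly and exponentially to a circle.
We give a short proof.
One two-point maximum principle, with a time-independent version of the barrier of Andrews and Bryan, yields both embeddedness and a uniform curvature bound.
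No blow-up, monotonicity formula, classification of solitons or theory of convex flows is needed.
We also recover Dittberner's distance comparison principles, the absence of singularities for bounded forcing, and the convergence of immortal flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X:\Sp\times[0,T)\to\R^2$ be a smooth family of immersed curves $\St=X(\Sp,t)$ with curvature $\kappa$ and outer unit normal $\nnu$, where $\Si_0$ is embedded and positively oriented.
We call $X$ a \emph{solution} if
\begin{equation}\label{eq:flow}
\pa_tX=\big(h(t)-\kappa\big)\nnu
\end{equation}
for a smooth function $h$ of time.
Write $L$ for the length of $\St$ and $A$ for its signed area.
The choice $h=2\pi/L$ gives the area preserving curve shortening flow (APCSF).
It is the member $\gamma=0$ of the family
\begin{equation}\label{eq:hgamma}
h=(1-\gamma)\frac{2\pi}L+\frac\gamma{2\pi}\intst\kappa^2\,ds\,,
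\quad\text{where}\quad
\pi R^2:=(1-\gamma)A_0+\gamma\frac{L_0^2}{4\pi}>0\,,
\end{equation}
and $\gamma=1$ gives the length preserving flow.
Our hypothesis on the initial curve will be
\begin{equation}\label{eq:angle}
\int_p^q\kappa\,ds\geq-\pi\qquad\text{for every arc $[p,q]$ of $\Si_0$.}
\end{equation}

Gage~\cite{Gage86} introduced the APCSF and showed that it takes convex curves to circles.
Dittberner~\cite[Thm.~8.14]{Dittberner21} replaced convexity by~\eqref{eq:angle}: the flow exists for all time, remains embedded, and converges smoothly and exponentially to a circle.
This is the theorem that we reprove.
Examples in~\cite{Dittberner21} show that embeddedness can be lost if $-\pi$ is replaced by any smaller number.

The original proof has three stages.
The first extends Huisken's distance comparison principle~\cite{Huisken98} to~\eqref{eq:flow}; this stage was corrected, and extended to all $h\geq0$, in~\cite{Dittberner22}.
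The second excludes singularities by rescaling.
It relies on a monotonicity formula~\cite{Maeder15}, the classification of shrinking curves~\cite{AbreschLanger86}, Altschuler's analysis of type-II limits~\cite{Altschuler91} and Hamilton's Harnack estimate~\cite{Hamilton95}.
The third shows that the curves become convex and then applies the theory of convex flows.
Nagasawa and Nakamura~\cite{NN19} found a way to treat immortal solutions without convexity, see also~\cite{Nakamura18,Miura24}.
We know of no earlier proof that avoids the second stage.

For $h\equiv0$, Andrews and Bryan~\cite{AndrewsBryan11} avoided singularity analysis by bounding chords from below with an arctangent barrier, which is accurate enough on short arcs to control the curvature.
We use their barrier and their two-point computation.
The difficulty is the forcing term, which helps on chords inside the curve and harms on chords outside it.
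As in~\cite{Dittberner21}, condition~\eqref{eq:angle} keeps the angle $\alpha$ between a critical outer chord and the curve away from $\pi/2$.
The new observation is that a remainder discarded in~\cite{AndrewsBryan11} then has size at least $cK\alpha^3/L$ for large values of the parameter $K$ of the barrier, while the forcing costs at most $4h\alpha^3/3$.
So if $hL$ is bounded, one large constant $K$ works for all time.

The paper is organised in the following way.
Section~\ref{sec:evo} collects standard facts, and Section~\ref{sec:angles} relates chords to the total curvature of arcs.
Section~\ref{sec:closed} proves the curvature bound.
Section~\ref{sec:open} carries it over to noncompact curves.
In Section~\ref{sec:long} we deduce convergence from the decay of the isoperimetric deficit, and arrive at the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:open} and Theorem~\ref{thm:immortal} are not needed for it; they recover the companion results of~\cite{Dittberner21}.
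Beyond the evolution equations, the only fact about the flow that we quote is short time existence.

\section{Evolution equations and derivative bounds}\label{sec:evo}

Let $v=|\pa_pX|$, $\pa_s=v^{-1}\pa_p$, $\btau=\pa_sX=(\cos\vartheta,\sin\vartheta)$ and $\nnu=(\sin\vartheta,-\cos\vartheta)$.
Then $\kappa=\pa_s\vartheta$, $\pa_s\btau=-\kappa\nnu$, $\pa_s\nnu=\kappa\btau$ and $\intst\kappa\,ds=2\pi$.
Differentiating~\eqref{eq:flow} gives the usual formulae (see~\cite{Gage86})
\begin{gather}
\pa_tv=\kappa(h-\kappa)v\,,\qquad
\pa_t\vartheta=\pa_s^2\vartheta\,,\qquad
\pa_t\kappa=\pa_s^2\kappa+\kappa^2(\kappa-h)\,,\label{eq:evo}\\
A'=hL-2\pi\,,\qquad L'=2\pi h-\intst\kappa^2\,ds\,.\label{eq:AL}
\end{gather}
The letters $c$ and $C$ denote positive constants that do not depend on time.

\begin{Prop}[Short time existence, see~\cite{Huisken87,EscherSimonett98}]\label{prop:ste}
Every smooth, closed, embedded curve is the initial curve of a unique smooth solution of the APCSF on some interval $[0,T)$, $T>0$.
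\end{Prop}

The next lemma is standard as well.

\begin{Lemma}\label{lem:der}
Let $X$ be a solution on $[0,T)$, $T\leq\infty$, with $\kappa$ and $h$ bounded.
\begin{enumerate}[(i)]
\item Each $\pa_s^n\kappa$ is bounded.
\item Suppose that $e_n(t):=\sum_{j=0}^n\max|\pa_s^j(h-\kappa)|$ is integrable on $[0,T)$ for every $n$.
Then each $\pa_p^n\log v$ is bounded, $|\pa_t\pa_p^nX|\leq C_ne_n$, and $X(\,\cdot\,,t)$ converges smoothly to an immersion as $t\to T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Put $\kappa_n=\pa_s^n\kappa$.
Since $[\pa_t,\pa_s]=\kappa(\kappa-h)\pa_s$, the function $(\pa_t-\pa_s^2)\kappa_n$ is a polynomial in $h,\kappa_0,\dots,\kappa_n$, affine in $\kappa_n$ for $n\geq1$.
If $\kappa_0,\dots,\kappa_{n-1}$ are bounded, then for some $C\geq1$,
$$(\pa_t-\pa_s^2)\kappa_n^2\leq C\kappa_n^2+C
\qquad\text{and}\qquad
(\pa_t-\pa_s^2)\kappa_{n-1}^2\leq-2\kappa_n^2+C\,.$$
Thus $y=\kappa_n^2+C\kappa_{n-1}^2$ satisfies $(\pa_t-\pa_s^2)y\leq C'-y$, and the maximum principle bounds it.

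(ii) We have $\pa_t\log v=\kappa(h-\kappa)$, and $\pa_p^n=(v\pa_s)^n$ is a combination of $\pa_s,\dots,\pa_s^n$ whose coefficients are polynomials in $v,\dots,\pa_p^{n-1}v$.
By induction on $n$, $|\pa_t\pa_p^n\log v|\leq C_ne_n$ and $\pa_p^n\log v$ is bounded.
Now apply $\pa_p^n$ to~\eqref{eq:flow} and integrate in time.
\end{proof}

\section{Angles and chords}\label{sec:angles}

We regard $X$ as $2\pi$-periodic in $p$.
The arcs $[p,q]$ with $p\leq q\leq p+2\pi$, taken modulo the period, form a compact cylinder.
On it we define
$$\theta=\int_p^q\kappa\,ds\,,\qquad l=\int_p^qds\,,\qquad d=|X(q,t)-X(p,t)|\,,$$
and $\bw=(X(q,t)-X(p,t))/d$ wherever $d>0$.

\begin{Lemma}[Dittberner~{\cite[Thm.~3.4]{Dittberner21}}]\label{lem:theta}
Let $X$ be a solution satisfying~\eqref{eq:angle}, and let $t_1\in(0,T)$.
Then there is $\alpha_*\in(0,\pi/2)$ such that $-2\alpha_*\leq\theta<3\pi$ on $[t_1,T)$.
\end{Lemma}

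\begin{proof}
By~\eqref{eq:evo}, $\theta=\vartheta(q,t)-\vartheta(p,t)$ solves $\pa_t\theta=(\pa_{s_p}^2+\pa_{s_q}^2)\theta$ on the cylinder, with boundary values $0$ and $2\pi$.
So $\min\theta$ is nondecreasing, and by the strong maximum principle it exceeds $-\pi$ for $t>0$.
The upper bound follows because the complementary arc has total curvature $2\pi-\theta$.
\end{proof}

\begin{Lemma}\label{lem:chord}
Let $[p,q]$ be an arc with distinct endpoints and $|\theta|<3\pi$ on a closed, embedded curve $\Si$.
Suppose that its open chord does not meet $\Si$, and that $\langle\bw,\btau_p\rangle=\langle\bw,\btau_q\rangle=\cos\alpha$ with $\alpha\in(0,\pi/2]$.
Then, for some $\sigma\in\{1,-1\}$,
$$\btau_p+\btau_q=2\cos\alpha\,\bw\,,\qquad
\langle\bw,\nnu_q-\nnu_p\rangle=2\sigma\sin\alpha\,,\qquad
\theta=2\sigma\alpha\,.$$
\end{Lemma}

\begin{proof}
The open chord lies in one component of $\R^2\setminus\Si$.
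Hence $\langle\bw,\nnu_q\rangle=-\langle\bw,\nnu_p\rangle=\sigma\sin\alpha$, with $\sigma=1$ for an inner chord and $\sigma=-1$ for an outer one.
In other words, $\btau_p$ and $\btau_q$ are the rotations of $\bw$ by $-\sigma\alpha$ and $\sigma\alpha$.
This gives the first two identities.
The arc followed by the chord is a simple closed curve with two corners, each of exterior angle $\sigma(\pi-\alpha)$.
By the theorem of turning tangents, $\theta+2\sigma(\pi-\alpha)=\pm2\pi$.
So either $\theta=2\sigma\alpha$, or $|\theta|=4\pi-2\alpha\geq3\pi$, which is excluded.
\end{proof}

\section{Distance comparison and curvature bound for closed curves}\label{sec:closed}

For constants $\lambda\in(0,1]$ and $K\geq0$, set
$$x=\frac{\pi l}L\in[0,\pi]\,,\qquad
f(x)=\lambda\int_0^{\sin x}\frac{dy}{1+K^2y^2}\,,\qquad
\varphi_{\lambda,K}=\frac L\pi f(x)\,.$$
Then $\varphi_{1,0}=\frac L\pi\sin x$ is Huisken's comparison function, which equals $d$ on a circle.
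For $K>0$, $\varphi_{1,K}=\frac L{\pi K}\arctan(K\sin x)$ is the barrier of~\cite{AndrewsBryan11} with its parameter frozen.
With $N=1+K^2\sin^2x$,
\begin{equation}\label{eq:f}
f'=\frac{\lambda\cos x}N\,,\qquad
f''=-\frac{\lambda\sin x}N-2f'\,\frac{K^2\sin x\cos x}N\,.
\end{equation}
So $f$ is strictly concave on $[0,\pi]$, with $f(0)=0$ and $f(\pi-x)=f(x)$.
We also use
\begin{equation}\label{eq:g}
g(z):=\sin z-z\cos z=\int_0^zy\sin y\,dy\in\left[\frac{z^3}5,\frac{z^3}3\right]
\qquad\text{for }0\leq z\leq\frac\pi2\,,
\end{equation}
where the bounds come from $2y/\pi\leq\sin y\leq y$.

\begin{Lemma}\label{lem:barrier}
Let $x\in(0,\pi/2]$ and $\alpha:=\arccos f'(x)\in[x,\pi/2]$.
Then
\begin{enumerate}[(i)]
\item $0<f-xf'\leq g(\alpha)$,
\item $\alpha^2\geq\frac12K^2x^2\cos\alpha$,
\item $\displaystyle f''+f+\frac{\alpha^2-x^2}x\cos\alpha\geq\frac{(\alpha^2-x^2)^2}{20x}\cos\alpha$.
\end{enumerate}
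\end{Lemma}

\begin{proof}
(i) Positivity follows from strict concavity.
Also $f-xf'\leq\sin x-x\cos\alpha\leq g(\alpha)$, since $\sin y-y\cos\alpha$ increases for $y\in[0,\alpha]$.

(ii) Since $\cos\alpha\leq(\cos x)/N$,
\begin{equation}\label{eq:cos}
\cos x-\cos\alpha\geq\frac{K^2\sin^2x\cos x}N\geq K^2\sin^2x\cos\alpha\,.
\end{equation}
The left side is at most $\alpha^2/2$, and $\sin x\geq x/2$.

(iii) We have $f\geq\lambda\sin x/N$.
So~\eqref{eq:f} and the first inequality in~\eqref{eq:cos} give $f''+f\geq-2\cos\alpha\,(\cos x-\cos\alpha)/\sin x$.
The left side of~(iii) is therefore at least
$$2\cos\alpha\int_x^\alpha\left(\frac yx-\frac{\sin y}{\sin x}\right)dy\,.$$
By~\eqref{eq:g}, the integrand equals
$$\frac y{\sin x}\left(\frac{\sin x}x-\frac{\sin y}y\right)
=\frac y{\sin x}\int_x^y\frac{g(z)}{z^2}\,dz
\geq\frac{y(y^2-x^2)}{10x}\,,$$
and $\int_x^\alpha y(y^2-x^2)\,dy=(\alpha^2-x^2)^2/4$.
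\end{proof}

\begin{Lemma}\label{lem:contact}
Let $X$ be a solution, $\lambda<1$ and $Z=d-\varphi_{\lambda,K}$.
Suppose that at some time $h\geq0$ and $Z\geq0$ on all arcs, and that $Z=0$ on an arc $[p,q]$ with $x\in(0,\pi/2]$ and $|\theta|<3\pi$.
Let $\alpha=\arccos f'(x)$.
Then on this arc $\theta=2\sigma\alpha$ with $\sigma\in\{1,-1\}$, and
\begin{equation}\label{eq:key}
\pa_tZ>\frac{\pi\cos\alpha}{5L}\,\frac{(\alpha^2-x^2)^2}x-\frac23(1-\sigma)h\alpha^3\,.
\end{equation}
\end{Lemma}

\begin{proof}
The curve is embedded because $Z\geq0$.
The first spatial derivatives of $Z$ vanish at $(p,q)$, so $\langle\bw,\btau_p\rangle=\langle\bw,\btau_q\rangle=f'=\cos\alpha$.

Suppose that a point of the curve lies on the open chord.
It divides $[p,q]$ or the complementary arc into two arcs with normalised lengths $x_1,x_2>0$, where $x_1+x_2\in\{x,\pi-x\}$.
Then $Z\geq0$ and strict concavity give
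$$\pi d/L\geq f(x_1)+f(x_2)>f(x_1+x_2)=f(x)\,,$$
contrary to $Z=0$.
Hence Lemma~\ref{lem:chord} applies.

Move $p$ backwards and $q$ forwards along the curve at unit speed.
The vector $X(q)-X(p)$ has first derivative $\btau_p+\btau_q$, which is parallel to $\bw$.
So the second derivative of $d$ is $\langle\bw,\kappa_p\nnu_p-\kappa_q\nnu_q\rangle$.
As $Z$ has a minimum, this is at least $4\pi f''/L$, and~\eqref{eq:flow} gives
$$\pa_td\geq\frac{4\pi}Lf''+2\sigma h\sin\alpha\,.$$
By the Cauchy--Schwarz inequality,
$$\pa_tl=h\theta-\int_p^q\kappa^2\,ds\leq2\sigma\alpha h-\frac{4\pi}L\,\frac{\alpha^2}x
\qquad\text{and}\qquad
L'<2\pi h-\frac{4\pi^2}L\,.$$
The last inequality is strict because $d<\varphi_{1,0}$ at $(p,q)$, so that the curve is not a circle.
Now $\pa_t\varphi_{\lambda,K}=f'\,\pa_tl+(f-xf')L'/\pi$, where $f'=\cos\alpha\geq0$ and $f-xf'>0$.
Therefore
$$\pa_tZ>\frac{4\pi}L\left(f''+f+\frac{\alpha^2-x^2}x\cos\alpha\right)+2h\big(\sigma g(\alpha)-(f-xf')\big)\,.$$
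Lemma~\ref{lem:barrier}\,(i),\,(iii) and~\eqref{eq:g} turn this into~\eqref{eq:key}.
\end{proof}

Part~(i) of the next theorem is the distance comparison principle of~\cite{Dittberner21,Dittberner22}.
Part~(ii) takes the place of the singularity analysis.

\begin{Thm}\label{thm:closed}
Let $X$ be a solution on $[0,T)$, $T\leq\infty$, satisfying~\eqref{eq:angle} and $h\geq0$.
\begin{enumerate}[(i)]
\item There is $\lambda>0$ such that $d\geq\lambda\frac L\pi\sin\frac{\pi l}L$ on $[0,T)$.
In particular, every $\St$ is embedded.
\item If $hL\leq H$ for a constant $H$, then there is $K>0$ such that, on $[0,T)$,
$$d\geq\frac L{\pi K}\arctan\left(K\sin\frac{\pi l}L\right)
\qquad\text{and}\qquad
|\kappa|\leq\frac{2\pi}L\sqrt{1+2K^2}\,.$$
\end{enumerate}
\end{Thm}

\begin{proof}
Fix $t_1\in(0,T)$ such that $\St$ is embedded for $t\leq t_1$.
Take $\alpha_*$ from Lemma~\ref{lem:theta}, and put $\mu=\cos\alpha_*>0$.

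Suppose that $\lambda<1$, and that $d/\varphi_{\lambda,K}>1$ holds on $[0,t_1]$ but not on $[0,T)$.
This ratio extends continuously to the boundary of the cylinder with value $1/\lambda>1$.
So it reaches $1$ for a first time $t_0>t_1$, on an arc with $0<x<\pi$.
After passing to the complementary arc if necessary, $x\leq\pi/2$.
There $\pa_tZ\leq0$, so~\eqref{eq:key} forces $\sigma=-1$.
Then $-2\alpha=\theta\geq-2\alpha_*$, that is,
\begin{equation}\label{eq:mu}
\cos\alpha\geq\mu\,.
\end{equation}
In each part we choose the constants so that this leads to a contradiction.

(i) Take $K=0$, and take $\lambda<\mu$ so small that $d/\varphi_{\lambda,0}>1$ on $[0,t_1]$.
Then $\cos\alpha=\lambda\cos x<\mu$, contrary to~\eqref{eq:mu}.

(ii) We first check that $d\geq\varphi_{1,K}$ on $[0,t_1]$ for all large $K$.
Projecting an arc onto the tangent at its midpoint gives $d\geq l-l^3\max\kappa^2/24$.
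Hence $\pi d/L\geq y-Cy^3$ on $[0,t_1]$, where $y=\sin x$.
Fix $K_0$ with $K_0^2>3C$.
Then $y-Cy^3\geq K_0^{-1}\arctan(K_0y)$ on some interval $[0,y_0]$, $y_0>0$.
As $\varphi_{1,K}$ decreases in $K$, this settles the arcs with $y\leq y_0$ for all $K\geq K_0$.
On the remaining arcs $d$ has a positive lower bound, while $\varphi_{1,K}\leq L/(2K)$.

Fix such a $K$ which also satisfies $K\sqrt{\mu/2}\geq2+3H/\mu$, and let $\lambda<1$ be arbitrary.
At a first contact as above,~\eqref{eq:mu} and Lemma~\ref{lem:barrier}\,(ii) give $\rho:=\alpha/x\geq2+3H/\mu$.
By~\eqref{eq:key},
$$\frac L{\alpha^3}\,\pa_tZ>\frac{\pi\mu}5\,\frac{(\rho^2-1)^2}{\rho^3}-\frac{4H}3
\geq\frac{\pi\mu}5(\rho-2)-\frac{4H}3\geq0\,,$$
contrary to $\pa_tZ\leq0$.
So $d\geq\varphi_{\lambda,K}$ on $[0,T)$, and $\lambda\to1$ gives the first inequality.
The second follows from it and the expansions, as $q\searrow p$,
\[
d=l-\frac{\kappa_p^2}{24}\,l^3+o(l^3)\,,\qquad
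\varphi_{1,K}=l-\frac{\pi^2(1+2K^2)}{6L^2}\,l^3+o(l^3)\,.\qedhere
\]
\end{proof}

\begin{Cor}[compare~{\cite[Section~6]{Dittberner21}}]
Let $X$ be a solution on $[0,T)$, $T<\infty$, satisfying~\eqref{eq:angle}, $0\leq h\leq C$ and $L\geq c$.
Then $\kappa$ is bounded, so no singularity forms at time $T$.
\end{Cor}

\begin{proof}
Since $L'\leq2\pi h$, the product $hL$ is bounded, and Theorem~\ref{thm:closed}\,(ii) applies.
\end{proof}

\section{Distance comparison and curvature bound for noncompact curves}\label{sec:open}

In this section only, $X:\R\times[0,T)\to\R^2$ is a smooth family of complete curves which solves~\eqref{eq:flow}, with $\Si_0$ embedded.
In~\cite{Dittberner21} the ends are smoothly asymptotic, up to translation, to two fixed lines.
We use this assumption in the following form: as $p\to\pm\infty$, locally uniformly in $t\in[0,T)$,
\begin{equation}\label{eq:ends}
\kappa\to0\quad\text{and}\quad\vartheta\to\vartheta_\pm\,,
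\qquad\text{with constants $\vartheta_\pm$ and }\omega:=\vartheta_+-\vartheta_-\in(-\pi,\pi)\,.
\end{equation}

\begin{Thm}[compare~{\cite[Thm.~4.2 and Section~6]{Dittberner21}}]
Assume~\eqref{eq:angle},~\eqref{eq:ends} and $h\geq0$.
Then $d/l\geq c$ on $[0,T)$.
If $h$ is bounded, then so is $\kappa$.
\end{Thm}

\begin{proof}
The function $\theta$ is continuous on the compact triangle $-\infty\leq p\leq q\leq\infty$.
It equals $0$ on the diagonal and $\omega$ at the opposite corner.
It solves a heat equation in the interior and on each of the two other open edges, and the closures of these three sets meet the diagonal.
By the strong maximum principle, a minimum over a compact time interval which lies below $\min\{0,\omega\}$ can be attained only at the initial time.
This gives the lower bound of Lemma~\ref{lem:theta}.
Applied to the two tails of an arc, it gives $\theta\leq\omega+2\pi<3\pi$.
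Lemma~\ref{lem:chord} also remains valid, because a properly embedded line separates the plane.

We compare $d$ with $\varphi(l)=\lambda\int_0^l(1+K^2y^2)^{-1}dy$, where $\lambda<1$, and $\lambda<\cos(\omega/2)$ if $K=0$.
By~\eqref{eq:ends}, $d/l\to1$ on arcs that escape along one end.
Projection onto the direction of angle $(\vartheta_++\vartheta_-)/2$ gives $\liminf d/l\geq\cos(\omega/2)$ as $l\to\infty$.
So, on each compact time interval, $d/\varphi>1$ outside a compact set of pairs $p<q$.
In particular $d/l\geq c$ on some interval $[0,t_1]$, and we define $\mu$ as before.

Suppose that $Z=d-\varphi$ vanishes on an arc with $p<q$ for a first time $t_0>t_1$, and take a shortest such arc.
If a point $X(o)$ lay on its open chord, at arc distances $l_1$ and $l_2$ from $p$ and $q$, then $d\geq\varphi(l_1)+\varphi(l_2)\geq\varphi(l)=d$.
Equality forces $p<o<q$ and $Z=0$ on the shorter arc $[p,o]$, which is impossible.
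The computation in Lemma~\ref{lem:contact}, with $\cos\alpha=\varphi'\in(0,1)$, now gives $\theta=2\sigma\alpha$ and
$$0\geq\pa_tZ\geq4\varphi''+\frac{4\alpha^2\cos\alpha}l+2\sigma hg(\alpha)
\geq\frac{\alpha^4\cos\alpha}{4l}+2\sigma hg(\alpha)\,.$$
Here we used $l\varphi''\geq-2\cos\alpha\,(1-\cos\alpha)$ and $\alpha^2-2+2\cos\alpha\geq\alpha^4/16$.
Thus $\sigma=-1$ and $\lambda\geq\cos\alpha\geq\mu$.
Since $\alpha^2/2\geq1-\cos\alpha\geq K^2l^2\cos\alpha$, we also obtain $K\mu\sqrt{2\mu}\leq8h/3$ from~\eqref{eq:g}.

For $K=0$ and small $\lambda$, the inequality $\lambda\geq\mu$ fails, which proves $d\geq\lambda l$.
Now let $h$ be bounded.
On $[0,t_1]$ we have $d\geq l-Cl^3$ and $d\geq cl$, so as before $d\geq K^{-1}\arctan(Kl)$ there for large $K$.
If also $K\mu\sqrt{2\mu}>8\sup h/3$, no contact occurs for any $\lambda<1$.
Hence $d\geq K^{-1}\arctan(Kl)$ on $[0,T)$, and expansion at $l=0$ gives $\kappa^2\leq8K^2$.
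\end{proof}

\section{Convergence to a circle}\label{sec:long}

We return to closed curves and set
$$r=\frac L{2\pi}\,,\qquad u=\kappa-\frac1r\,,\qquad
W=\intst u^2\,ds=\intst\kappa^2\,ds-\frac{2\pi}r\,,\qquad D=\pi r^2-A\,.$$
The following inequality and its use for the decay of $D$ are due to Nagasawa and Nakamura.
The Fourier method goes back to Hurwitz.

\begin{Lemma}[Nagasawa--Nakamura~{\cite[Thm.~2.1]{NN19}}]\label{lem:NN}
We have $0\leq4D\leq r^3W$.
\end{Lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and write $X=\sum_{k\in\Z}a_ke^{iks/r}$, so that $\nnu=-i\pa_sX$.
Apply Parseval's identity to $L=\int|\pa_sX|^2\,ds$, to $A=\frac12\int\langle X,\nnu\rangle\,ds$ and to $ru\btau=\pa_s(r\nnu-X)$.
This gives $r^2=\sum k^2|a_k|^2$, $A=\pi\sum k|a_k|^2$ and
$$D=\pi\sum k(k-1)|a_k|^2\,,\qquad r^3W=2\pi\sum k^2(k-1)^2|a_k|^2\,.$$
Each number $k(k-1)$ is either $0$ or at least $2$.
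\end{proof}

\begin{Lemma}\label{lem:deficit}
Let $X$ be a solution on $[0,T)$ satisfying~\eqref{eq:hgamma}.
Then $c\leq r\leq C$.
If $T=\infty$, then for every $\beta\in(0,1)$,
$$|r(t)-R|+\int_t^\infty W\,dt'\leq C_\beta\,e^{-4\beta t/R^2}\,.$$
\end{Lemma}

\begin{proof}
Here $h=1/r+\gamma W/2\pi$, so~\eqref{eq:AL} gives $A'=\gamma rW$ and $D'=-rW$.
Hence $0\leq D\leq D(0)$, and $A=\pi R^2-\gamma D$ lies between $A_0$ and $\pi R^2$.
This bounds $\pi r^2=A+D$ from both sides.
Let $T=\infty$.
By Lemma~\ref{lem:NN}, $D'\leq-4D/r^2$, so $D\to0$.
Since $\pi(r^2-R^2)=(1-\gamma)D$, we get $r\to R$, and then $D'\leq-4\beta D/R^2$ for large $t$.
Finally, $\int_t^\infty rW\,dt'=D(t)$.
\end{proof}

\begin{Prop}\label{prop:conv}
Let $X$ be a solution on $[0,\infty)$ satisfying~\eqref{eq:hgamma}, with bounded curvature.
Then there is a smooth embedding $X_\infty$ onto a circle of radius $R$ such that, for all $\beta\in(0,1)$, all integers $m,n\geq0$ and all $t\geq0$,
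\begin{equation}\label{eq:conv}
\big|\pa_p^n(X-X_\infty)\big|+\left|\pa_t^m\pa_p^n\left(\kappa-\frac1R\right)\right|+\left|h-\frac1R\right|
\leq C_{\beta,m,n}\,e^{-2\beta t/R^2}\,.
\end{equation}
In particular, the curves stay in a bounded set and are strictly convex for large $t$.
\end{Prop}

\begin{proof}
Say that a quantity \emph{decays} if it is $O(e^{-2\beta t/R^2})$, uniformly in $p$, for every $\beta<1$.
The function $h$ is bounded, and by Lemma~\ref{lem:der}\,(i) so is each $\pa_s^n\kappa$.
Since $\int u\,ds=0$ and $\kappa-h=u-\gamma W/2\pi$, we obtain from~\eqref{eq:evo}
$$W'=-2\intst(\pa_su)^2\,ds+\intst u\kappa(2\kappa-u)(\kappa-h)\,ds\leq CW\,.$$
So $W(t)\leq C\int_{t-1}^tW\,dt'$ for $t\geq1$, and $\Vert u\Vert_{L^2}=\sqrt W$ decays by Lemma~\ref{lem:deficit}.
Each $\pa_s^nu$ has mean zero.
H\"older's inequality for the Fourier coefficients therefore gives, for $j>n+1$,
$$\max|\pa_s^nu|\leq\sqrt L\,\Vert\pa_s^{n+1}u\Vert_{L^2}
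\leq\sqrt L\,\Vert u\Vert_{L^2}^{1-(n+1)/j}\,\Vert\pa_s^ju\Vert_{L^2}^{(n+1)/j}\,.$$
As $j$ is arbitrary, $\pa_s^nu$ decays.
By Lemma~\ref{lem:deficit}, so do $\kappa-1/R$, $h-1/R$ and each $e_n$.

Lemma~\ref{lem:der}\,(ii) now provides a limit immersion $X_\infty$ and shows that $\pa_p^n(X-X_\infty)$ decays.
The limit has curvature $1/R$ and total curvature $2\pi$, so it is a circle of radius $R$, traversed once.
It remains to consider $\pa_t^m\pa_p^n\kappa$ with $m+n\geq1$.
By repeated use of $\pa_p=v\pa_s$,~\eqref{eq:evo} and~\eqref{eq:hgamma}, this is a finite sum of products of bounded terms, and each product contains a factor $\pa_s^j(h-\kappa)$, possibly under an integral over $\St$.
So it decays too.
\end{proof}

We can now prove the main theorem.

\begin{Thm}[Dittberner~{\cite[Thm.~8.14]{Dittberner21}}]\label{thm:main}
Every smooth, closed, embedded curve $\Si_0$ with property~\eqref{eq:angle} generates a unique smooth solution of the APCSF on $[0,\infty)$.
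The curves $\St$ are embedded, stay in a bounded set, and converge smoothly and exponentially, in the sense of~\eqref{eq:conv}, to a circle of radius $R=\sqrt{A_0/\pi}$.
\end{Thm}

\begin{proof}
Let $[0,T)$ be the maximal interval of the solution from Proposition~\ref{prop:ste}.
We have $hL=2\pi$, and $c\leq L\leq C$ by Lemma~\ref{lem:deficit}.
By Theorem~\ref{thm:closed}, the curves are embedded and $\kappa$ is bounded on $[0,T)$.
If $T$ were finite, Lemma~\ref{lem:der} would give a smooth limit curve at time $T$.
It would be embedded, because the lower bound for $d$ passes to the limit, and Proposition~\ref{prop:ste} would continue the solution.
So $T=\infty$, and Proposition~\ref{prop:conv} applies with $\gamma=0$.
\end{proof}

For a solution that is already known to be immortal, neither~\eqref{eq:angle} nor a sign of $h$ is needed.
The next theorem contains~\cite[Thm.~8.12]{Dittberner21}, with better exponents.
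The differential inequality for $\int\kappa^2\,ds$ in its proof is that of~\cite[Section~7]{Dittberner21}, which follows~\cite{Maeder15}.

\begin{Thm}\label{thm:immortal}
Every solution on $[0,\infty)$ satisfying~\eqref{eq:hgamma} has bounded curvature.
Hence all conclusions of Proposition~\ref{prop:conv} hold for it.
\end{Thm}

\begin{proof}
Let $E=\int\kappa^2\,ds$, $F=\int(\pa_s\kappa)^2\,ds$ and $M=\max|\kappa|$.
Then $M^2\leq E/L+2\sqrt{EF}$, and Lemma~\ref{lem:deficit} gives $E\geq c$ and $|h|\leq CE$.
By~\eqref{eq:evo} and Young's inequality,
\begin{equation}\label{eq:E}
E'=-2F+\intst(\kappa^4-h\kappa^3)\,ds\leq-2F+2M^2E+CE^3\leq-F+CE^3\,.
\end{equation}
In particular $(E^{-2})'\geq-C$.
Let $B=1+\sup2\pi/r$ and $\varepsilon>0$.
Since $W$ is integrable, for every large $t$ there is $t'\in[t-\varepsilon,t]$ with $E(t')\leq B$, and so $E(t)^{-2}\geq B^{-2}-C\varepsilon$.
Choosing $\varepsilon$ small shows that $E$, and hence $h$, is bounded.

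Now~\eqref{eq:E} bounds $\int_{t-1}^tF\,dt'$, so $\int_{t-1}^tM^2\,dt'\leq C$ for $t\geq1$.
By~\eqref{eq:evo} and the maximum principle, the locally Lipschitz function $\log M$ satisfies $(\log M)'\leq M^2+|h|M$ almost everywhere.
Integrating from a time in $[t-1,t]$ at which $M^2\leq C$ gives a uniform bound for $M(t)$.
\end{proof}

\end{document}
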